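\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\overline\Gamma}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Barriers of negative curvature]{G\AA RDING DUALITY AND THE NESTEROV--TUN\c CEL PROBLEM
ON BARRIERS OF NEGATIVE CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip

The logarithmic barrier of a G\aa rding polynomial has negative curvature: its Hessian decreases
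in every direction of the cone. Nesterov and Tun\c cel asked whether every regular convex cone
carries a logarithmically homogeneous self-concordant barrier with this property. We show that the answer is no.

Using the gradient map onto the polar cone, we prove that such a barrier forces each tangent line
either to lie locally in the boundary or to have contact of order two. This excludes the exponential
cone, the non-quadratic power cones and $p$-norm cones, and every cone with a non-exposed face.
The condition is also sufficient for cones with $C^3$ boundary, in all dimensions, and for
semialgebraic cones in dimension three. For cones over $m$-gons, the supremum of the optimal
parameter of such a barrier is exactly $m$.

\bigskip
\centerline{\bf Table of Contents}
\smallskip
\begin{quote}
1. Introduction\\
2. Barriers and G\aa rding Polynomials\\
3. The Gradient Map as a Convex Inversion\\
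4. The Contact Theorem\\
5. Cones with No Negatively Curved Barrier\\
6. The Sharp Degree Bound for Polygons\\
7. Cones with Smooth Boundary\\
8. Semialgebraic Cones in Three Variables
\end{quote}

\section{Introduction}

A {\bf barrier of degree $\nu$} on an open convex cone $\G\subset\R^n$, containing no line, is a
positive function $\g$, homogeneous of degree $\nu$ and tending to zero at $\partial\G$, for which
$-\log\g$ is convex and self-concordant. (The definitions are in \S2. In optimization it is
$-\log\g$ that is called the barrier, and $\nu$ is its parameter.) The barrier has
{\bf negative curvature} if the Hessian of $-\log\g$ decreases, as a quadratic form, whenever the
base point moves in a direction of $\G$.

Nesterov and Nemirovskii [NN] showed that every such cone has a barrier. By work of Hildebrand
[Hi] and Fox [Fo] the degree can be taken to be $n$. Negative curvature is the additional
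property that controls the Hessian along a whole chord. It underlies the long-step interior point methods
of [NTo] and [G\"ul] and the superlinear convergence theorems of [NTu]. The classical examples are these.

\smallskip
$\bullet$ {\bf The Determinant} on the positive definite matrices, and more generally the
self-scaled barriers of Nesterov and Todd [NTo].

$\bullet$ {\bf G\aa rding (Hyperbolic) Polynomials} [G\aa r] on their G\aa rding cones. This is a
theorem of G\"uler [G\"ul].
\smallskip

Nesterov and Tun\c cel [NTu] raised the problem of deciding which cones have a negatively curved
barrier. In particular they asked:

\smallskip
\centerline{\bf Does every regular convex cone have one?}
\smallskip

\noindent
We answer this question in the negative, and we solve the classification problem for two large
classes of cones. The paper contains:

\smallskip
$\bullet$ An obstruction which applies to all cones in all dimensions.

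$\bullet$ A sharp lower bound for the degree on cones over polygons.

$\bullet$ Constructions showing that there is no other obstruction for smooth cones, or for
semialgebraic cones in $\R^3$.

\bigskip
\centerline{\bf The Role of Duality}
\medskip

The approach has a parallel in the duality theory of Harvey and Lawson [HL]. They treat the gradient map
$$
F\equiv D\log\g:\G\longrightarrow\G^*,\qquad \bra{F(x)}x=\nu,
$$
onto the open polar cone as a generalization of matrix inversion, and they carry the theory beyond
polynomials to ``G\aa rding-like'' pairs $\g,\G$. (For barriers this map goes back to [NN].)
Matrix inversion is convex for the order defined by the positive cone. Negative curvature says
precisely that $F$ is convex for the order defined by $\G^*$.

Consequently, each way of writing $x$ as a sum of vectors in $\cG$ splits the identity
$\bra{F(x)}x=\nu$ into positive terms which vary monotonically. As $x$ approaches the boundary
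these terms must settle down, since their total is $\nu$. This restricts the shape of the boundary.

Given $u\in\partial\G$, $v\in\G$ and $z\in\R^n$, define the {\bf profile}
\begin{equation}\label{profile}
\psi(s)\equiv\inf\{t:u+sz+tv\in\G\}.
\end{equation}
This is a finite convex function with $\psi(0)=0$. We call $z$ {\bf tangent} at $u$ if
$\psi(s)=o(|s|)$. Equivalently, every supporting hyperplane at $u$ contains $z$.

\head{Contact Theorem \ref{contact}.} {\sl Suppose $\G$ has a negatively curved barrier, of any
degree, and $z$ is tangent at $u$. Then either $\psi$ vanishes near $0$, or
$\psi(s)=|s|^{2+o(1)}$ as $s\to0$ from both sides.}
\medskip

It follows that all faces of $\cG$ are exposed (Corollary \ref{exposed}). For G\aa rding cones
this is a theorem of Renegar [Re]. It also follows (\S5) that {\bf none of the following has a
negatively curved barrier:}

\smallskip
$\bullet$ The exponential cone.

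$\bullet$ The power cones with exponent $\alpha\ne\frac12$.

$\bullet$ The $p$-norm cones with $1<p<\infty$, $p\ne2$, in dimension at least three.

$\bullet$ The polar of the G\aa rding cone of $\sigma_k$ on $\R^n$, for $3\le k\le n-1$.
\smallskip

\noindent
The last example marks a limit of the duality in [HL]. On these polar cones the dual function
$\sigma_k^*$ is not negatively curved, and no other barrier is either.

\bigskip
\centerline{\bf The Degree}
\medskip

A cone over an $m$-gon has a barrier of degree $3$. It also has a negatively curved barrier of
degree $m$, the product of the linear forms defining its sides. In general the latter degree cannot be lowered.

\head{THEOREM \ref{polygon}.} {\sl For $m\ge4$ and $\lambda\ge4$, let $\cG\subset\R^3$ be generated
by the $m$ vectors $(1,0,0)$, $(0,0,1)$ and $(1,\lambda^j,\lambda^{2j})$, $1\le j\le m-2$. Every
negatively curved barrier on $\G$ has degree
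$$
\nu\ \ge\ \frac m{1+4m\lambda^{-1/2}}.
$$}

\centerline{\bf Existence}
\medskip

A {\bf base} of $\G$ is a bounded slice $\Omega=\G\cap\{\ell=1\}$ with $\ell\in\G^*$.

\head{THEOREM \ref{smooth}.} {\sl A cone whose base has $C^3$ boundary admits a negatively curved
barrier if and only if the second fundamental form of that boundary is everywhere positive definite.}

\head{THEOREM \ref{three}.} {\sl A semialgebraic cone in $\R^3$ admits a negatively curved barrier
if and only if, at each point of $\partial\Omega$ which is not a corner, either $\partial\Omega$ is
straight on both sides, or it has contact of order exactly two with the tangent line on both sides.}
\medskip

Thus the class of cones with a negatively curved barrier is much larger than the class of
G\aa rding cones, whose boundaries are algebraic. We do not obtain a classification of arbitrary
non-smooth cones.

Two classical ideas are used along the way. One is the rescaling of a convex set at a boundary
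point, as in Benz\'ecri [Be]. The other is the counting argument by which [NN] bounds the degree
from below at a simple vertex. Section 6 iterates that argument.

\section{Barriers and G\aa rding Polynomials}

Throughout, $\G\subset\R^n$ is a {\bf regular cone}: open, convex, non-empty, and containing no line.
Its {\bf open polar} $\G^*$ consists of the linear forms which are positive on $\cG-\{0\}$. We write
$x\preceq y$ if $y-x\in\cG$. For a positive function $\g\in C^3(\G)$, homogeneous of degree $\nu$, set
$$
f\equiv\log\g,\qquad F(x)\equiv D_xf,\qquad \|z\|_x^2\equiv-D^2_xf(z,z).
$$

\begin{defn}
The function $\g$ is a {\bf barrier} if it tends to $0$ at $\partial\G$, $f$ is concave, and
$|D^3_xf(z,z,z)|\le2\|z\|_x^3$ for all $x$ and $z$. It is {\bf negatively curved} if at every $x\in\G$
\begin{equation}\tag{NC}
D^3_xf(h,z,z)\ge0\qquad\text{for all }h\in\cG,\ z\in\R^n.
\end{equation}
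\end{defn}

Condition (NC) is preserved under positive linear combinations of functions $f$. We use the following
standard facts about barriers, from [NN, Chapter 2].

\smallskip
(1) $\|\cdot\|_x$ is a norm. If $\|z\|_x<1$, then $x+z\in\G$ and
$$
(1-\|z\|_x)\,\|\cdot\|_x\ \le\ \|\cdot\|_{x+z}\ \le\ (1-\|z\|_x)^{-1}\|\cdot\|_x .
$$

(2) $F$ is a diffeomorphism of $\G$ onto $\G^*$, homogeneous of degree $-1$, and
$\bra{F(x)}x=\nu$. Moreover $\nu\ge1$.
\smallskip

\noindent
For G\aa rding polynomials, compare (2) with Theorem 7.4 and Proposition 10.3 of [HL].

\begin{ex}[{\bf Linear Forms}]\label{linear}
If $\ell>0$ on $\G$, then $\log\ell$ satisfies (NC), since
$$
(D^3_x\log\ell)(h,z,z)=2\,\ell(h)\,\ell(z)^2/\ell(x)^3 .
$$
If $\ell_1,\dots,\ell_n\in\G^*$ form a basis and $f_*\equiv\sum\log\ell_i$, then for $x$ in a bounded
part of $\G$ there is $c>0$ with
\begin{equation}\label{strict}
D^3_xf_*(h,z,z)\ge c\,|h|\,|z|^2\qquad\text{for all }h\in\cG,\ z\in\R^n .
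\end{equation}
\end{ex}

\begin{ex}[{\bf The Lorentz Form}]\label{lorentz}
Let $q=x_0^2-|x'|^2$ on the cone $\{x_0>|x'|\}$. By symmetry we may take $x=(1,0)$ and $h=(1,h')$ with
$|h'|\le1$. From $q(x+z)=(1+z_0+|z'|)(1+z_0-|z'|)$ we get
$(D^3_x\log q)(z,z,z)=4z_0^3+12z_0|z'|^2$. Polarizing gives
$$
(D^3_x\log q)(h,z,z)=4\left[(1-|h'|^2)z_0^2+|z'+z_0h'|^2\right].
$$
Hence (NC) holds. For $h,z\neq0$, {\sl equality requires that $h$ and $z$ be null vectors whose span contains $x$.}
\end{ex}

\section{The Gradient Map as a Convex Inversion}

\begin{prop}\label{basic}
Let $\g$ be a negatively curved barrier, and let $h\in\cG-\{0\}$.
\begin{enumerate}
\item {\bf (Convexity)} $\bra{F(x)}h$ is a convex function of $x$, and its reciprocal is concave.
\item {\bf (Order Reversal)} If $x\preceq y$ in $\G$, then $\bra{F(y)}h\le\bra{F(x)}h$ and
$\|\cdot\|_y\le\|\cdot\|_x$.
\item {\bf (Pairing Bounds)} If $h\preceq x$, then $\bra{F(x)}h\le\nu$. If $x-h\in\partial\G$, then
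$\bra{F(x)}h\ge1$.
\item {\bf (Width)} If $z\neq0$ and $d\equiv\sup\{r:x\pm rz\in\G\}$, then
$$
1\le d\,\|z\|_x\le\nu\qquad\text{and}\qquad d\,|\bra{F(x)}z|\le\nu .
$$
\end{enumerate}
\end{prop}

\head{Proof of (1) and (2).}
The Hessian of $\bra Fh$ is $D^3f(h,\cdot,\cdot)\ge0$. The reciprocal is therefore positive,
homogeneous of degree one, and has convex superlevel sets. Such a function is concave and
superadditive, hence increasing for $\preceq$. The statement about norms is (NC) integrated from $x$ to $y$. \qed

\head{Proof of (3) and (4).}
Put $p(t)=\|h\|_{x+th}$. Self-concordance says that $|(1/p)'|\le1$, so $p(t)\ge(t+1/p(0))^{-1}$. Since
$\bra{F(x+th)}h$ is positive and has derivative $-p(t)^2$,
\begin{equation}\label{rec}
\bra{F(x)}h\ \ge\ \int_0^\infty p(t)^2\,dt\ \ge\ \|h\|_x .
\end{equation}
If $x-h\in\partial\G$, then $\|h\|_x\ge1$ by fact (1) of \S2. The same fact gives $d\|z\|_x\ge1$.
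The two upper bounds on pairings follow by applying $F(x)$ to the vectors $x-h$ and $x\pm dz$ of $\cG$.
Finally, \eqref{rec} gives $2d\|z\|_x\le\|x+dz\|_x+\|x-dz\|_x\le2\nu$. \qed
\medskip

For the constructions it is useful to know that (NC) nearly implies self-concordance.

\begin{lem}[{\bf The Barrier Criterion}]\label{criterion}
Let $\g\in C^3(\G)$ be positive and homogeneous, and suppose $f=\log\g$ satisfies {\rm(NC)}. If
$\g(x)=O(|x-u|)$ as $x\to u$, for each $u\in\partial\G$, then $\g$ is a negatively curved barrier.
\end{lem}

\begin{proof}
By Euler's formula $-2D^2_xf(z,z)=D^3_xf(x,z,z)\ge0$, so $f$ is concave.

Suppose $u=x-z\in\partial\G$, and set $\varphi(t)=f(u+tz)$ for $0<t\le1$. Since $x\preceq z+u/t$,
homogeneity and (NC) give $-t^2\varphi''(t)=\|z\|^2_{z+u/t}\le\|z\|_x^2$. Integrating twice,
$\varphi(t)\ge\|z\|_x^2\log t-O(1)$. By hypothesis $\varphi(t)\le\log t+O(1)$. Hence $\|z\|_x\ge1$.

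For any $z\ne0$, with $d$ as in Proposition \ref{basic}(4), this shows that $d\|z\|_x\ge1$.
Taking $h=x\pm dz$ in (NC) yields $|D^3_xf(z,z,z)|\le2\|z\|_x^2/d\le2\|z\|_x^3$.
\end{proof}

At $u=0$ the hypothesis holds whenever $\nu\ge1$ and $\g$ is bounded on a base.

\section{The Contact Theorem}

\begin{thm}\label{contact}
Suppose $\G$ has a negatively curved barrier. Let $u\in\partial\G$ and $v\in\G$, and let $z$ be tangent
at $u$, with profile $\psi$ as in \eqref{profile}. Then either $\psi$ vanishes in a neighborhood of $0$,
or $\psi(s)>0$ for $s\neq0$ and
$$
\lim_{s\to0}\ \frac{\log\psi(s)}{\log|s|}=2 .
$$
\end{thm}

For the rest of this section we assume that $\psi$ does not vanish in a neighborhood of $0$.
Write $(s,t)$ for the point $u+sz+tv$. It lies in $\G$ exactly when $t>\psi(s)$. Note that $\psi\ge0$.
For $t>0$ define the {\bf widths} $w_\pm(t)\in(0,\infty]$ by
$$
\{s:\psi(s)<t\}=(-w_-(t),w_+(t)),\qquad w\equiv\min(w_+,w_-).
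$$
The widths are nondecreasing, and $w(t)/t$ is nonincreasing. Our assumptions say that
\begin{equation}\label{wlim}
w(t)\to0\qquad\text{and}\qquad w(t)/t\to\infty\qquad\text{as }t\to0.
\end{equation}
We must prove that both $w_+(t)$ and $w_-(t)$ equal $t^{1/2+o(1)}$.

\head{Step 1. The Two Weights.} Define
$$
A(s,t)\equiv\bra{F(s,t)}u,\qquad B(s,t)\equiv\bra{F(s,t)}{tv}.
$$
They give the derivatives of $f$ along rays from $u$ and along vertical lines:
\begin{equation}\label{deriv}
t\frac d{dt}f(\sigma t,t)=\nu-A(\sigma t,t),\qquad t\frac\partial{\partial t}f(s,t)=B(s,t).
\end{equation}
On the axis $s=0$ the duality identity reads $A+B=\nu$, and $A(0,t)$ is monotone by Order Reversal.
So the limits $A_0\equiv A(0,0^+)$ and $B_0\equiv B(0,0^+)$ exist, and $A_0+B_0=\nu$.

\begin{lem}\label{weights}
For each $\sigma\in\R$, $A(\sigma t,t)\to A_0$ and $B(\sigma t,t)\to B_0$ as $t\to0$. Moreover, for $L\ge2$,
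\begin{align}
-o(1)\ \le\ A(s,t)-A_0\ &\le\ 4\nu/L &&\text{if }\psi(Ls)\le Lt,\label{Aest}\\
0\ \le\ B(s,t)-B_0\ &\le\ 4\nu/L+o(1) &&\text{if }\psi(s)\le t/L.\label{Best}
\end{align}
Here $o(1)$ is independent of $L$ and tends to zero as $(s,t)\to(0,0)$.
\end{lem}

\begin{proof}
Since $z$ is tangent, $(\sigma t,t)\in\G$ for small $t$. The limit of a convex function at a boundary
point, along any segment from the interior, equals its lower limit there [Ro, Theorem 7.5]. Applied to $A$,
this gives $A(\sigma t,t)\to A_0$ and the left side of \eqref{Aest}.

Next, $A+B+s\bra Fz=\nu$. At $s=\sigma t$, Proposition \ref{basic}(4) and \eqref{wlim} give
$|s\bra Fz|\le\nu|s|/(w(t)-|s|)\to0$. Hence $B(\sigma t,t)\to B_0$.

Suppose $(Ls,Lt)\in\cG$. The midpoint $x=(Ls/2,Lt/2)$ lies in $\G$ and satisfies $u/2\preceq x$. Thus
$A(x)\le2\nu$. Convexity on the segment from $u$ to $x$ gives $A(s,t)\le A_0+(2/L)\,2\nu$.

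For \eqref{Best} we use the positive concave function $\phi\equiv1/\bra Fv=t/B$. Concavity gives
$\phi(rs,rt)\ge r\phi(s,t)$ for $0<r<1$, that is, $B(rs,rt)\le B(s,t)$. Letting $r\to0$ shows that $B\ge B_0$.
Now put $T=\max(|s|,t)$. Concavity between the points $(\pm T,T)$ gives $\phi(s,T)\ge T/(B_0+o(1))$.
Concavity on the vertical line then gives
$$
\phi(s,t)\ \ge\ \frac{t-\psi(s)}{T-\psi(s)}\,\phi(s,T)\ \ge\ \frac{t-\psi(s)}{B_0+o(1)} .
$$
Therefore $B(s,t)\le(B_0+o(1))(1+2/L)$, which implies \eqref{Best}.
\end{proof}

Fix $\Lambda\equiv1000\,\nu$. Away from its ends, a horizontal slice of $f$ changes very little with the height.

\begin{lem}\label{slices}
Fix $\lambda>1$. For all sufficiently small $t$ and all $|s|\le2w(t)$:
\begin{enumerate}
\item if $\psi(\Lambda s)\le\Lambda t$, then $|f(s,t)-f(s/\lambda,t/\lambda)-B_0\log\lambda|\le\frac1{144}$;
\item if $\psi(s)\le t/\Lambda$, then $|f(s,\lambda t)-f(s,t)-B_0\log\lambda|\le\frac1{144}$.
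\end{enumerate}
\end{lem}

\begin{proof}
In (1) the point $(s,t)$ lies in $\G$, since otherwise $\psi$ would be linear and non-zero between $0$ and
$\Lambda s$. Integrate \eqref{deriv} against $d\tau/\tau$, where $\tau$ is the height. Use \eqref{Aest} with
$L=\Lambda t/\tau$ for (1), and \eqref{Best} with $L=\Lambda\tau/t$ for (2). In both cases the result is at most
$4\nu/\Lambda+o(1)\log\lambda$ in absolute value, and $4\nu/\Lambda<\frac1{144}$.
\end{proof}

\head{Step 2. Rough Bounds on the Widths.}
Call a function $\varphi$ on an open interval $J\neq\R$ {\bf adapted} if
$$
\dist(\cdot,\partial J)^{-2}\ \le\ -\varphi''\ \le\ 2\nu^2\dist(\cdot,\partial J)^{-2}.
$$
This notion is unaffected by rescaling the variable or adding a constant. By Proposition \ref{basic}(4),
the slice $f(\cdot,t)$ is adapted on $(-w_-(t),w_+(t))$, and the even slice $f(s,t)+f(-s,t)$ is adapted on
$(-w(t),w(t))$.

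\begin{lem}\label{threepoint}
Let $\varphi$ and $\tilde\varphi$ be adapted on $J$ and $\tilde J$. Suppose that
$|\varphi-\tilde\varphi|\le\frac1{72}$ at three points $\sigma,\sigma\pm d$ of $J\cap\tilde J$. If
$\dist(\sigma,\partial J)\le2d$, then $\dist(\sigma,\partial\tilde J)\le7\nu d$.
\end{lem}

\begin{proof}
We have $2\varphi(\sigma)-\varphi(\sigma+d)-\varphi(\sigma-d)\ge d^2/(3d)^2=\frac19$. So the same second
difference for $\tilde\varphi$ is at least $\frac1{18}$. It is also at most
$2\nu^2d^2/(\dist(\sigma,\partial\tilde J)-d)^2$.
\end{proof}

\begin{lem}\label{doubling}
For all sufficiently small $t$,
$$
2w(t)\le w(\Lambda t)\le\tfrac12\Lambda\,w(t)\qquad\text{and}\qquad w_\pm(t)\le2\Lambda\,w(t).
$$
\end{lem}

\begin{proof}
We treat two nondecreasing sequences at once:
$$
\text{(a)}\ \ t_j=\Lambda^{-j}t_0,\ \ R_j=w(t_j)/t_j;\qquad\qquad
\text{(b)}\ \ t_j=\Lambda^jt_0,\ \ R_j=w(t_j).
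$$
Let $\varphi_j$ be the even slice at height $t_j$, minus $2B_0\log t_j$. We regard it as a function of
$s/t_j$ in case (a), and of $s$ in case (b). It is adapted on $(-R_j,R_j)$. Fix an integer $k\ge14\nu+1$.
By Lemma \ref{slices} with $\lambda=\Lambda^{k-1}$ and $t=t_{j+1}$, there is $t_*>0$, independent of $t_0$, such that
$$
|\varphi_{j+1}-\varphi_{j+k}|\le\tfrac1{72}\quad\text{on }[-R_j,R_j]\qquad\text{whenever }t_{j+1}\le t_* .
$$
For such $j$, Lemma \ref{threepoint} with $\sigma=R_j-d$ shows that
\begin{equation}\label{stall}
0<d\le R_j\ \text{ and }\ R_{j+1}-R_j\le d\qquad\Longrightarrow\qquad R_{j+k}-R_j\le7\nu d .
\end{equation}
In that event one of the $k-1$ increments $R_{i+1}-R_i$, $j<i<j+k$, is at most $d/2$. So \eqref{stall}
can be applied again with $i$ and $d/2$, provided that $t_{i+1}\le t_*$.

Suppose $t_0$ is small and $R_1\le2R_0$. Starting with $j=0$ and $d=R_0$, we obtain an increasing sequence
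of indices $j$ at which $R_j\le(1+14\nu)R_0$. In case (a) the sequence never stops, which contradicts
$w(t)/t\to\infty$. In case (b) it stops only when $t_{j+1}>t_*$. Then $w(t_*/\Lambda)\le(1+14\nu)w(t_0)$,
which is false for small $t_0$. Hence $R_1>2R_0$ in both cases. This is the first assertion.

For the second, suppose for instance that $w_-(t)>2\Lambda w(t)$, so that $w(t)=w_+(t)$. Fix $j$ with
$2^j>7\nu+1$. Lemma \ref{slices}(1), with $\lambda=\Lambda^j$, applies at $s=0,-w(t),-2w(t)$. Apply
Lemma \ref{threepoint} to the two functions $\sigma\mapsto f(\sigma\tau,\tau)-B_0\log\tau$, for $\tau=t$ and
$\tau=t/\lambda$, with $d=w(t)/t$ and center $-d$. It shows that the second interval has an endpoint within
$7\nu d$ of $-d$. By the first assertion, however, that interval contains $(-2^jd,2^jd)$. This is a contradiction.
\end{proof}

\head{Step 3. The Exponent.}
Put $H(t)\equiv\|z\|^2_{u+tv}$. By Proposition \ref{basic}, we have $1\le Hw^2\le\nu^2$, $H$ is nonincreasing, and
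$t^2H(t)=\|z\|^2_{v+u/t}$ is nondecreasing.

\begin{lem}\label{regvar}
For each $\tau>0$, $H(\tau t)/H(t)\to1/\tau$ as $t\to0$.
\end{lem}

\begin{proof}
By the two monotonicity properties, every sequence $t_i\to0$ has a subsequence along which
$H_i(\tau)\equiv H(\tau t_i)/H(t_i)$ converges locally uniformly on $(0,\infty)$. Call the limit $H_\infty$.
Lemma \ref{doubling} implies that
\begin{equation}\label{ends}
\tau^2H_\infty(\tau)\to0\ \text{ as }\tau\to0,\qquad H_\infty(\tau)\to0\ \text{ as }\tau\to\infty.
\end{equation}
By fact (1) of \S2, the second difference $\Delta(s,t)\equiv2f(0,t)-f(s,t)-f(-s,t)$ satisfies
\begin{equation}\label{taylor}
\Delta(s,t)=s^2H(t)+O\big(|s|^3H(t)^{3/2}\big)\qquad\text{for }s^2H(t)\le\tfrac14 .
\end{equation}
Fix a compact interval $I\subset(0,\infty)$ and a small $\eta>0$, and set $s_i=\eta H(t_i)^{-1/2}$.
By \eqref{wlim}, $s_i\to0$ and $t_i/s_i\to0$.

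\smallskip
{\sl Claim 1: $\tau^2H_\infty(\tau)$ is convex in $\tau$.}
Let $P_i(\tau)=\Delta(\tau s_i,\tau t_i)$. By \eqref{deriv}, uniformly on $I$,
$$
\tau P_i'(\tau)=E_i(\tau)+o(1),\qquad E_i(\tau)\equiv A(\tau s_i,\tau t_i)+A(-\tau s_i,\tau t_i)-2A_0 .
$$
The function $E_i$ is convex and $E_i(0^+)=0$, so $E_i(\tau)/\tau$ is nondecreasing. Thus $P_i$ differs from
a convex function by $o(1)$ on $I$. On the other hand, \eqref{taylor} gives
$\eta^{-2}P_i(\tau)=\tau^2H_i(\tau)+O(\eta)$, uniformly in $i$. Let $i\to\infty$, and then $\eta\to0$.

\smallskip
{\sl Claim 2: $H_\infty(1/r)$ is convex in $r$.}
This time let $P_i(r)=\Delta(s_i,t_i/r)$. Then, uniformly on $I$,
$$
rP_i'(r)=E_i(r)+o(1),\qquad E_i(r)\equiv B(s_i,t_i/r)+B(-s_i,t_i/r)-2B_0 .
$$
Since $B(s,t)=\bra{F(v+(u+sz)/t)}v$, the function $E_i$ is convex in $r$. It is bounded on $I$, uniformly
in $i$, by \eqref{Best} with $L=2$. At $r_i\equiv t_i/s_i\to0$ we have $E_i(r_i)\to0$ by Lemma \ref{weights}.
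Hence on $I$
$$
\frac{E_i(r)}r=\frac{E_i(r)-E_i(r_i)}{r-r_i}+o(1),
$$
and the quotient on the right is nondecreasing. Since $\eta^{-2}P_i(r)=H_i(1/r)+O(\eta)$, we conclude as before.

\smallskip
If $c$ is convex and $c(0^+)=0$, then $c(r)/r$ is nondecreasing. So by \eqref{ends}, Claim 1 makes
$\tau H_\infty(\tau)$ nondecreasing, while Claim 2 makes it nonincreasing. Since $H_\infty(1)=1$, we get
$H_\infty(\tau)=1/\tau$.
\end{proof}

\head{Proof of Theorem \ref{contact}.}
Lemma \ref{regvar} with $\tau=2$, together with the monotonicity of $H$, gives $H(t)=t^{-1+o(1)}$. Therefore
$w(t)=t^{1/2+o(1)}$. By Lemma \ref{doubling} the same is true of $w_+$ and $w_-$. Since
$\psi(\pm w_\pm(t))=t$, the theorem follows. \qed

\section{Cones with No Negatively Curved Barrier}

\begin{cor}\label{exposed}
If $\G$ has a negatively curved barrier, then every face of $\cG$ is exposed.
\end{cor}

\begin{proof}
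Let $u$ lie in the relative interior of a proper face $G$. Let $E$ be the smallest exposed face containing
$u$, and take $z\in E$. Then $z$ is tangent at $u$, and $\psi(s)=0$ for $s\ge0$. By Theorem \ref{contact},
$u-sz\in\cG$ for some $s>0$. Since $G$ is a face, $z\in G$. Thus $G=E$.
\end{proof}

\begin{ex}[{\bf The Exponential Cone}]
Let $\G=\{x_2>0,\ x_3>x_2e^{x_1/x_2}\}$. Take $u=(0,0,1)$, $z=(1,0,0)$ and $v=(0,1,2)$. Then $\psi(s)=0$ for
$s\le0$, and $\psi(s)\sim s/\log(1/s)$ as $s\downarrow0$. So $z$ is tangent, and both alternatives of
Theorem \ref{contact} fail.
\end{ex}

\begin{ex}[{\bf Power Cones}]
Let $\G=\{x_1,x_2>0,\ |x_3|<x_1^\alpha x_2^{1-\alpha}\}$ with $0<\alpha<1$. For $u=(0,1,0)$ and $z=(0,0,1)$
we have $\psi(s)\asymp|s|^{1/\alpha}$. Hence a negatively curved barrier exists only for the Lorentz cone
$\alpha=\frac12$. (For the optimal degree when negative curvature is not required, see [ZFD].)
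\end{ex}

\begin{ex}[{\bf $p$-Norm Cones}]
Let $\G=\{x_0>\|x'\|_p\}\subset\R^n$ with $n\ge3$ and $1<p<\infty$. For $u=e_0+e_1$ and $z=e_2$ we have
$\psi(s)\asymp|s|^p$. Again only $p=2$ is possible.
\end{ex}

\begin{prop}[{\bf Polars of the Hessian Cones}]
Let $\G_k\subset\R^n$ be the G\aa rding cone of $\sigma_k$, where $2\le k\le n$. Then $\G_k^*$ has a
negatively curved barrier if and only if $k=2$ or $k=n$.
\end{prop}

\begin{proof}
In these two cases $\G_k^*$ is a Lorentz cone or an orthant. For $3\le k\le n-1$ we exhibit a non-exposed face.

Recall that deleting the first coordinate maps $\G_k\subset\R^n$ onto $\G_{k-1}\subset\R^{n-1}$. So the face
$\{y_1=0\}$ of the closed polar of $\G_k$ is the closed polar of $\G_{k-1}$. A non-exposed face of a face is
non-exposed in the whole cone. Hence we may assume that $k=3$ and $n\ge4$.

The vector $x'=(2,2,-1,0,\dots,0)\in\R^{n-1}$ lies on the boundary of the Lorentz cone $\G_2$. Therefore
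$y=(0,D_{x'}\sigma_2)$ spans an extreme ray of the face $\{y_1=0\}$. Suppose $x\in\cG_3$ and $\bra yx=0$.
Then $x=(x_1,cx')$ with $c\ge0$, and $0\le\sigma_3(x)=-4c^3$. So $c=0$, and $x$ annihilates the whole face
$\{y_1=0\}$. Thus the ray through $y$ is not exposed.
\end{proof}

\section{The Sharp Degree Bound for Polygons}

Fix $m\ge4$ and $\lambda\ge4$. The vectors
$$
u=(1,0,0),\qquad v_j=(1,\lambda^j,\lambda^{2j})\quad(1\le j\le m-2),\qquad e=(0,0,1)
$$
lie on a quadratic cone. In this cyclic order they generate the extreme rays of a cone $\cG$ over an $m$-gon.

\begin{thm}\label{polygon}
Every negatively curved barrier on $\G$ has degree
$$
\nu\ \ge\ \frac m{1+4m\lambda^{-1/2}}.
$$
Consequently, the supremum over all $m$-gons of the optimal degree of a negatively curved barrier equals $m$.
\end{thm}

\begin{proof}
Put $\ep=\lambda^{-1/2}$, $\alpha=\frac\lambda{\lambda-1}$, $\beta=\frac1{\lambda-1}$ and $c_j=\lambda^{2j+1}$.
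Then $\beta<\ep$ and $\beta\le2\ep^2$. For $1\le j\le m-3$ there is the linear relation
\begin{equation}\label{relation}
u=\alpha v_j-\beta v_{j+1}+c_je .
\end{equation}
Consider the interior points
\begin{equation}\label{points}
x_j\equiv u+\ep v_{j+1}=\alpha v_j+(\ep-\beta)v_{j+1}+c_je
\end{equation}
and the weights $A_j\equiv\bra{F(x_j)}u\le\nu$. We show that each step from $j+1$ to $j$ raises the weight by almost one.

Since $x_j-c_je\in\partial\G$ and $\ep v_{j+1}\preceq x_j$, the Pairing Bounds and \eqref{relation} give
\begin{equation}\label{gain}
A_j\ \ge\ \bra{F(x_j)}{\alpha v_j}-2\ep\nu+1 .
\end{equation}
For $j=m-3$ we also have $x_j-\alpha v_j\in\partial\G$. Hence $A_{m-3}\ge2-2\ep\nu$.

Suppose $j<m-3$. By \eqref{points}, each of $u$, $v_{j+1}$ and $c_{j+1}e$ is $\preceq x_{j+1}$. Therefore
$$
x_j\preceq(1+\ep)x_{j+1}\qquad\text{and}\qquad u-\lambda^{-2}x_{j+1}\preceq u-c_je\preceq\alpha v_j .
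$$
By Order Reversal,
$$
\bra{F(x_j)}{\alpha v_j}\ \ge\ \frac{\bra{F(x_{j+1})}{\alpha v_j}}{1+\ep}\ \ge\
\frac{A_{j+1}-\lambda^{-2}\nu}{1+\ep}\ \ge\ A_{j+1}-2\ep\nu .
$$
With \eqref{gain} this gives $A_j\ge A_{j+1}+1-4\ep\nu$. Summing, $A_1\ge m-2-4m\ep\nu$.

The vertex $u$ contributes two more units. For $0<t<1$ put
$$
y_t\equiv u+t\beta v_2=(1-t)u+t\alpha v_1+tc_1e .
$$
Both $y_t-t\alpha v_1$ and $y_t-tc_1e$ lie in $\partial\G$, so
$\nu=\bra{F(y_t)}{y_t}\ge(1-t)\bra{F(y_t)}u+2$. Since $y_t\preceq x_1$, we have $\bra{F(y_t)}u\ge A_1$.
Letting $t\to0$ yields $\nu\ge A_1+2\ge m-4m\ep\nu$, which is the stated bound.

Finally, on any $m$-gon the product of the $m$ linear forms is a negatively curved barrier of degree $m$.
Letting $\lambda\to\infty$ proves the last assertion.
\end{proof}

\begin{rem}
Negative curvature entered this proof only through the fact that $F$ reverses order. So the bound holds
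for every barrier whose Hessians $-D^2_xf$ map $\cG$ into its polar.
\end{rem}

\section{Cones with Smooth Boundary}

\begin{thm}\label{smooth}
Suppose $\G\subset\R^n$, $n\ge3$, has a base $\Omega$ with $C^3$ boundary. Then $\G$ admits a negatively
curved barrier if and only if the second fundamental form of $\partial\Omega$ is positive definite at every point.
\end{thm}

Near a positively curved boundary point, $\G$ looks like a Lorentz cone. However, (NC) has cases of equality
for the Lorentz form, so it need not survive a perturbation. We remedy this with a correction term which is
larger than the error of approximation and has the right sign in those cases.

\begin{lem}[{\bf The Boundary Layer}]\label{layer}
Let $\ell$ be a linear form which is positive on $\G$. Let $\Omega=\G\cap\{\ell=1\}$, which may be unbounded,
and let $P\in\partial\Omega$. Suppose that $\Omega=\{\rho>0\}$ in the ball of radius $1/K$ about $P$, where
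$$
\|\rho\|_{C^3}\le K,\qquad|D_P\rho|\ge1/K,\qquad D^2_P\rho\le-1/K\ \text{ on }T_P\partial\Omega .
$$
Extend $\rho$ to be homogeneous of degree zero. Then there is $\delta_0=\delta_0(n,K)>0$ such that
$$
f_0\equiv\log\rho+\rho^{1/4}+3\log\ell
$$
satisfies {\rm(NC)} at each point of $\Omega$ on the inner normal at $P$ whose distance $\delta$ from $P$ is less than $\delta_0$.
\end{lem}

\begin{proof}
All constants depend only on $n$ and $K$. Choose linear coordinates $(a,s,t)\in\R\times\R^{n-2}\times\R$ with
$a=\ell$ and $P=(1,0,0)$, where $t$ is the normal coordinate on $\{a=1\}$. After a linear change in $s$,
$$
\rho(1,s,t)=c\,(t-|s|^2)+O(|s||t|+t^2+|s|^3),\qquad c=|D_P\rho| .
$$
Near $P$ the boundary is a graph $t=|s|^2+O(|s|^3)$. Farther out, convexity bounds $t$ below on $\Omega$ by a
positive multiple of $|s|$. Together these give
\begin{equation}\label{outer}
a\ge0,\qquad t\ge0,\qquad|s|^2\le t\,(a+C|s|)\qquad\text{on }\cG .
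\end{equation}

Now divide $s$ by $\sqrt\delta$ and $t$ by $\delta$. The point in question becomes $x=(1,0,1)$. Put
$q=at-|s|^2$ and $\kappa=(c\delta)^{1/4}$. In the $C^3$ norm near $x$,
$$
f_0=\text{const}+\log q+\log a+\kappa\,(q/a^2)^{1/4}+O(\sqrt\delta).
$$
In \eqref{outer} the constant $C$ becomes $C\sqrt\delta$. So each unit vector of $\cG$ is within $O(\sqrt\delta)$
of the closed Lorentz cone $\mathcal L=\{a,t,q\ge0\}$. Since $\sqrt\delta=o(\kappa)$, it suffices to find
$c'>0$ such that for small $\kappa$
\begin{equation}\label{goal}
T(h,z)+\kappa\,G(h,z)\ge c'\kappa\qquad\text{for all unit vectors }h\in\mathcal L,\ z\in\R^n .
\end{equation}
Here $T$ and $G$ are the third derivatives at $x$ of $\log q+\log a$ and of $(q/a^2)^{1/4}$, evaluated on $(h,z,z)$.

We know that $T\ge0$. By compactness, \eqref{goal} follows if $G>0$ wherever $T=0$. Suppose $T(h,z)=0$.
By Examples \ref{linear} and \ref{lorentz}, $h$ and $z$ are null vectors whose span contains $x$, and $a$
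vanishes on one of them. That one lies on the $t$-axis, and so the other lies on the $a$-axis. On the plane
$s=0$ we have $(q/a^2)^{1/4}=(t/a)^{1/4}$, and at $a=t=1$
$$
\partial_a\partial_t^2\,(t/a)^{1/4}=\tfrac3{64},\qquad\partial_t\partial_a^2\,(t/a)^{1/4}=\tfrac5{64}.
$$
Hence $G(h,z)>0$ in both cases.
\end{proof}

\head{Proof of Theorem \ref{smooth}.}
Suppose the second fundamental form is positive definite. Let $\rho$ be a $C^3$ defining function for
$\Omega=\G\cap\{\ell=1\}$, positive on $\Omega$. By Lemma \ref{layer}, $f_0$ satisfies (NC) on $\Omega$ outside a
compact subset. By \eqref{strict}, $f\equiv f_0+Mf_*$ satisfies (NC) everywhere if $M$ is large. Since
$e^f\le C\rho$ on $\Omega$, the Barrier Criterion shows that $e^f$ is a negatively curved barrier.

Conversely, suppose a negatively curved barrier exists, and that the second fundamental form vanishes on a
tangent vector $z\neq0$ at $u\in\partial\Omega$. Then $\psi(s)=O(|s|^3)$. By Theorem \ref{contact},
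$\partial\Omega$ contains a segment through $u$ in the direction $z$. At an endpoint of the maximal such
segment, $z$ is still tangent, and the profile vanishes on one side only. This contradicts Theorem \ref{contact}. \qed

\section{Semialgebraic Cones in Three Variables}

Here the base $\Omega$ is a bounded convex semialgebraic domain in the plane. A {\bf corner} is a boundary
point with more than one supporting line. Near any other boundary point, $\partial\Omega$ is a graph
$t=\psi(s)$ over the tangent line.

\begin{thm}\label{three}
A regular semialgebraic cone $\G\subset\R^3$ admits a negatively curved barrier if and only if, at each
point of $\partial\Omega$ which is not a corner, either $\psi\equiv0$ near $0$ or $\psi(s)\asymp s^2$ near $0$.
\end{thm}

The curvature is allowed to jump, and there is no condition at the corners. The reason for the latter is that
half of a power cone behaves well, although the whole cone does not.

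\begin{lem}[{\bf The Two Local Models}]\label{models}\
\begin{enumerate}
\item On the cone $\{a,t>0,\ s^2<at\}$ let $f=\log(at-s^2)+\log(at)$.
\item On the cone $\{a,t>0,\ 0<s<a^{1-\alpha}t^\alpha\}$, where $0<\alpha<1$, let
$$
f=M\log(ast)-Q,\qquad Q\equiv\left(\frac s{a^{1-\alpha}t^\alpha}\right)^k,
$$
where $k\alpha>1$, $k(1-\alpha)>1$, and $M$ is sufficiently large.
\end{enumerate}
In both cases $f$ satisfies {\rm(NC)}. At points with $s\ne0$ the inequality is strict for all non-zero $h$ and $z$.
\end{lem}

\head{Proof of (1).}
By Examples \ref{linear} and \ref{lorentz}, (NC) holds. Equality requires that $h$ and $z$ be null vectors whose
span contains $x$, that $a$ vanish on one of them, and that $t$ vanish on one of them. They then lie on the
$t$-axis and the $a$-axis, so $s=0$ at $x$. \qed

\head{Proof of (2).}
Let $\xi\in(0,1)$ be the value of $s/(a^{1-\alpha}t^\alpha)$ at $x$, and put $\kappa=\xi^k$. Rescale the three
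coordinates so that $x=(1,1,1)$. Then $f=\text{const}+M\log(ast)-\kappa Q$, and $h$ satisfies $h_a,h_t\ge0$ and
$0\le\xi h_s\le h_a^{1-\alpha}h_t^\alpha$. We have
$$
D^3_xf(h,z,z)=\sum_{i=a,s,t}h_i\left(2Mz_i^2+\kappa\,C_i(z)\right),\qquad C_i\equiv D^2_x(-\partial_iQ).
$$
The form $C_a$ is positive definite on $\{z_a=0\}$, because $s^kt^{-k\alpha}$ has positive definite Hessian when
$k>k\alpha+1$. Likewise $C_t$ is positive definite on $\{z_t=0\}$. Hence there are $c,C>0$, independent of $\xi$,
such that for all large $M$
$$
D^3_xf(h,z,z)\ \ge\ c\kappa(h_a+h_t)|z|^2+M(h_az_a^2+h_tz_t^2)-C\kappa h_s(z_a^2+z_t^2).
$$
By the choice of $k$, the number $\kappa/\xi=\xi^{k-1}$ is at most $\kappa^{1-\alpha}$ and at most $\kappa^\alpha$.
So $\kappa h_s$ is bounded both by $(\kappa h_a)^{1-\alpha}h_t^\alpha$ and by $h_a^{1-\alpha}(\kappa h_t)^\alpha$.
For large $M$ the weighted GM/AM inequality gives
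$$
C\kappa h_s\le\tfrac c2\kappa h_a+Mh_t\qquad\text{and}\qquad C\kappa h_s\le Mh_a+\tfrac c2\kappa h_t .
$$
Use the first on the coefficient of $z_t^2$ and the second on that of $z_a^2$. The result is
$D^3_xf(h,z,z)\ge\frac c2\kappa(h_a+h_t)|z|^2>0$. \qed

\head{Proof of Theorem \ref{three}.}
The condition is unchanged by projective changes of coordinates. On each side of $0$, a semialgebraic
function either vanishes or is asymptotic to a multiple of a power. So necessity follows from Theorem \ref{contact}.

For sufficiency, cut $\partial\Omega$ at finitely many points, at least three, into open segments and open
analytic arcs of non-vanishing curvature. Let $\gamma$ be one of the curved arcs. We shall construct a
smooth function $f_\gamma$ on $\G$ such that:

\smallskip
$(*)$ {\sl $f_\gamma$ satisfies {\rm(NC)}; the function $e^{f_\gamma}$ is homogeneous of degree at least one and
bounded on $\Omega$; and $e^{f_\gamma(x)}=O(|x-u|)$ at each point $u$ of the closed arc $\overline\gamma$.}
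\smallskip

\noindent
The product of the functions $e^{f_\gamma}$ and of the linear forms defining the segments is then a negatively
curved barrier, by Lemma \ref{criterion}.

\smallskip
{\sl Coordinates.}
Let $P$ and $P'$ be the endpoints of $\gamma$. Choose linear coordinates $(a,s,t)$, positive on $\gamma$, such
that $\{t=0\}$ and $\{a=0\}$ are tangent to $\gamma$ at $P$ and $P'$, and $\{s=0\}$ contains the chord.
Then $a,t>0$ on $\G$, and
$$
\G\cap\{s>0\}=\{a,t>0,\ 0<s<m(a,t)\}
$$
with $m$ smooth and homogeneous of degree one. In the plane $a=1$ the arc is a graph $t=\psi(s)$, $0<s<\infty$,
with $\psi',\psi''>0$. At $0$ and at $\infty$ it has Puiseux expansions, with leading exponents $p>1$ and $p'>1$.
Hence the functions
\begin{equation}\label{family}
\psi_\sigma(s)\equiv\psi(\sigma s)/\psi(\sigma),\qquad0<\sigma<\infty,
\end{equation}
together with their limits $s^p$ and $s^{p'}$, form a compact family in $C^\infty_{\rm loc}(0,\infty)$. Every
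member of this family has positive first and second derivatives.

\smallskip
{\sl The endpoint terms.}
Scale $t$ so that $\psi(s)\sim s^p$ at $0$. Choose $\tilde a\in\G^*$ with $\tilde a(P)=a(P)$. The line $\{t=0\}$
meets $\overline\Omega$ only at $P$. This is clear if $P$ is a corner, and it follows from the hypothesis otherwise.

If $P$ is not a corner, the hypothesis gives $p=2$, and $\G\subset\{s^2<C^2\tilde at\}$ for some $C>1$. Let
$f_P$ be model (1) in the variables $(\tilde a,s/C,t)$.

If $P$ is a corner, the other tangent line at $P$ is defined by a form $\tilde s=s+bt$ which is positive on $\G$.
Then $\G\subset\{0<\tilde s<C\tilde a^{1-1/p}t^{1/p}\}$ for some $C>1$. Let $f_P$ be model (2), with $\alpha=1/p$
and $M\ge1$, in the variables $(\tilde a,\tilde s/C,t)$.

In both cases $f_P$ satisfies (NC) on $\G$, and $e^{f_P}=O(t)$ on $\Omega$. Define $f_{P'}$ in the same way, with
$a$ and $t$ interchanged.

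\smallskip
{\sl The arc term.}
Let $\rho\equiv1-s/m(a,t)$, which is positive on $\G$. Choose $\chi\in C^\infty(0,\infty)$ with
$\chi(\rho)=\log\rho+\rho^{1/4}$ for $\rho\le\frac14$ and $\chi(\rho)=0$ for $\rho\ge\frac12$. Set
$$
f_\gamma\equiv\chi(\rho)+3\log a+M'S,\qquad S\equiv f_P+f_{P'}+f_* ,
$$
where $M'\ge1$. Everything in $(*)$ is now clear except (NC) at the points $x$ where $\rho\le\frac12$.

At such a point divide the coordinates $a,s,t$ by the values of $a,m,t$ at $x$. Then $x=(1,\xi,1)$ with
$\frac12\le\xi<1$, and the arc becomes the graph of one of the functions $\psi_\sigma$. By the compactness of
\eqref{family}, Lemma \ref{layer} applies with $\ell=a$ and a constant $K$ independent of $\sigma$. So there is
$\delta_1\in(0,\frac14)$, independent of $\sigma$, such that $\chi(\rho)+3\log a$ satisfies (NC) at $x$ if
$\xi>1-\delta_1$.

For $\xi\le1-\delta_1$ the third derivatives of $\chi(\rho)$ in these coordinates are bounded uniformly in
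$\sigma$. It therefore suffices to prove that, in these coordinates,
\begin{equation}\label{slack}
D^3_xS(h,z,z)\ge c>0\qquad\text{for all unit vectors }h\in\cG,\ z\in\R^3,
\end{equation}
uniformly in $\sigma$ and in $\xi\in[\frac12,1-\delta_1]$, and then to take $M'$ large.

For $\sigma$ in a compact subset of $(0,\infty)$, \eqref{slack} follows from \eqref{strict}. Now let $\sigma\to0$.
Since $\psi(\sigma)=o(\sigma)$, the forms $\tilde a$ and $\tilde s$, rescaled like $a$ and $s$, converge to $a$ and
$s$. The model function changes only by a constant under $(a,s,t)\mapsto(a,\sigma s,\sigma^pt)$, and
$\psi(\sigma)\sim\sigma^p$. Hence, up to additive constants, $f_P$ converges in $C^3$ near the points $(1,\xi,1)$ to
the model function in the variables $(a,s/C,t)$. Every limit of unit vectors $h\in\cG$ lies in the corresponding
closed model cone. The points $(1,\xi,1)$ are interior to that cone and have $s\neq0$. So the strict inequality in
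Lemma \ref{models} gives \eqref{slack} for small $\sigma$. The case $\sigma\to\infty$ is the same, with $f_{P'}$
in place of $f_P$. \qed
\medskip

We finish by determining when negative curvature is available on both sides of the duality.

\begin{cor}
Let $\G\subset\R^3$ be a regular semialgebraic cone. Both $\G$ and $\G^*$ admit negatively curved barriers if and
only if either $\Omega$ is a polygon, or $\partial\Omega$ has no corners and $\psi(s)\asymp s^2$ at each of its points.
\end{cor}

\begin{proof}
Both classes are preserved by taking polars. For the second class this is because the Legendre transform
preserves the condition $\psi\asymp s^2$. So Theorem \ref{three} provides the barriers.

Conversely, suppose both barriers exist. If a curved arc ended at a corner, its tangent line there would define a
non-exposed extreme ray of the closed polar, contrary to Corollary \ref{exposed}. So by Theorem \ref{three}, each end
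of a curved arc has contact of order two and is followed by another curved arc. Since $\partial\Omega$ is
connected, either all of its arcs are curved or none is.
\end{proof}

\begin{thebibliography}{NTu}

\bibitem[Be]{Be} J.-P. Benz\'ecri, {\sl Sur les vari\'et\'es localement affines et localement projectives},
Bull. Soc. Math. France {\bf88} (1960), 229--332.

\bibitem[Fo]{Fo} D. J. F. Fox, {\sl A Schwarz lemma for K\"ahler affine metrics and the canonical potential of
a proper convex cone}, Ann. Mat. Pura Appl. {\bf194} (2015), 1--42.

\bibitem[G\aa r]{Gar} L. G\aa rding, {\sl An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf8}
(1959), 957--965.

\bibitem[G\"ul]{Gul} O. G\"uler, {\sl Hyperbolic polynomials and interior point methods for convex programming},
Math. Oper. Res. {\bf22} (1997), 350--377.

\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, Jr., {\sl Duality for G\aa rding operators and a new inequality
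of GM/AM type}, arXiv preprint, September 2026.

\bibitem[Hi]{Hi} R. Hildebrand, {\sl Canonical barriers on convex cones}, Math. Oper. Res. {\bf39} (2014), 841--850.

\bibitem[NN]{NN} Yu. Nesterov and A. Nemirovskii, {\sl Interior-Point Polynomial Algorithms in Convex Programming},
SIAM, Philadelphia, 1994.

\bibitem[NTo]{NTo} Yu. Nesterov and M. J. Todd, {\sl Self-scaled barriers and interior-point methods for convex
programming}, Math. Oper. Res. {\bf22} (1997), 1--42.

\bibitem[NTu]{NTu} Yu. Nesterov and L. Tun\c cel, {\sl Local superlinear convergence of polynomial-time
interior-point methods for hyperbolicity cone optimization problems}, SIAM J. Optim. {\bf26} (2016), 139--170.
arXiv:1412.1857.

\bibitem[Re]{Re} J. Renegar, {\sl Hyperbolic programs, and their derivative relaxations}, Found. Comput. Math.
{\bf6} (2006), 59--79.

\bibitem[Ro]{Ro} R. T. Rockafellar, {\sl Convex Analysis}, Princeton University Press, Princeton, NJ, 1970.

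\bibitem[ZFD]{ZFD} R.-J. Zhang, W. Fu and Y.-H. Dai, {\sl The optimal barrier parameter of the three-dimensional
power cone}, arXiv:2611.06404.

\end{thebibliography}

\end{document}
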